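\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathcal{F}}
\newcommand\W{\mathcal{W}}

\begin{document}

\title[Products of squares and unbounded orbits]{Products of squares and unbounded Sobolev orbits for truncated cubic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

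\begin{abstract}
We give a short, self-contained proof of Hani's theorem on unbounded Sobolev orbits for the resonant cubic Schr\"odinger equation on $\T^2$ and for its nearly resonant variants, including the Baire category statement. We use a frequency set in which every point is a vertex of many squares. The self-interaction of the modes is then negligible, and the dynamics is close to that of the Volterra lattice. For this lattice, a one-line identity replaces the shadowing argument of Colliander, Keel, Staffilani, Takaoka and Tao.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the family of equations
\begin{equation}\label{NLS}
\begin{cases}
-i\partial_t u+\Delta u=\mathcal N_R(u),\\
u(0)=u_0\in H^s(\T^2),
\end{cases}
\end{equation}
where $\T^2=(\R/2\pi\Z)^2$, $R\in\{0\}\cup\N$, and
\[
\mathcal N_R(u)=\sum_{|\omega(n_1,n_2,n_3)|\leq R}\widehat u(n_1)\overline{\widehat u(n_2)}\widehat u(n_3)\,e^{i(n_1-n_2+n_3)\cdot x}.
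\]
The sum is over triples in $\Z^2$, and $\omega$ is the resonance function
\begin{equation}\label{omega}
\begin{split}
\omega(n_1,n_2,n_3)&=|n_1|^2-|n_2|^2+|n_3|^2-|n_1-n_2+n_3|^2\\
&=-2(n_1-n_2)\cdot(n_3-n_2).
\end{split}
\end{equation}
The value $R=0$ gives the resonant cubic NLS, and $R=\infty$ would give the nonlinearity $|u|^2u$. Transfer of energy to high frequencies is measured by the norms $\|u\|_{H^s}^2=\sum_n\langle n\rangle^{2s}|\widehat u(n)|^2$ with $s>1$, and we look for solutions with
\begin{equation}\label{unbounded}
\sup_{t>0}\|u(t)\|_{H^s}=\infty .
\end{equation}

For $R=\infty$ this question goes back to Bourgain \cite{Bourgain}. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} found solutions whose $H^s$ norm grows by any prescribed finite factor, and Guardia and Kaloshin \cite{GK} estimated the time that this takes. Building on \cite{CKSTT}, Hani \cite{Hani} obtained \eqref{unbounded} for every finite $R$. Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} gave a quantitative version for $R=0$, based on \cite{CKSTT,GK,Hani}, and transferred it to the cubic NLS on $\R\times\T^2$. A recent preprint of Chen \cite{Chen} treats $R=\infty$ on $\T^2$ by a different and much longer argument, which couples finite-gap solutions of the one-dimensional equation to a tree of right triangles. Here $R$ is always finite.

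\subsection{Unbounded orbits}
The following notions come from \cite{Hani}.

\begin{definition}\label{closed}
A set $S\subset\Z^2$ is \emph{$R$-closed} if $n_1-n_2+n_3\in S$ whenever $n_1,n_2,n_3\in S$ and $|\omega(n_1,n_2,n_3)|\leq R$. We write $\D$ for the set of functions whose Fourier support lies in a finite $R$-closed set. For $0<\mu\leq\infty$, we write $\F_\mu$ for the closure in $H^s$ of $\{\phi\in\D:\|\phi\|_{L^2}\leq\mu\}$.
\end{definition}

Our purpose is to give a new proof of the main theorem of \cite{Hani}.

\begin{theorem}\label{main}
Let $R\in\{0\}\cup\N$ and $s>1$. Equation \eqref{NLS} is globally well-posed in $H^s(\T^2)$ and has solutions satisfying \eqref{unbounded}. More precisely, for every $0<\mu\leq\infty$, the data of such solutions form a residual subset of the closed set $\F_\mu$.
\end{theorem}

The closed set used in \cite{Hani} is $\F_\mu$, where for $R\geq1$ the number $\mu$ is taken small to ensure global existence. We do not need this restriction. Since $0\in\F_\mu$, the data can be arbitrarily small in $H^s$.

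\subsection{The cascade mechanism}
The earlier proofs take two substantial inputs from \cite{CKSTT}. One is a frequency set, divided into generations, on which the resonant equation becomes the toy model
\begin{equation}\label{oldtoy}
-i\dot b_j=-|b_j|^2b_j+2\overline{b_j}\,(b_{j-1}^2+b_{j+1}^2).
\end{equation}
The other is an orbit of \eqref{oldtoy} that carries mass across many generations. That orbit shadows a chain of non-transversal heteroclinic connections, and its construction is the hardest part of the argument; see also \cite{GK,DSZ}.

Colliander, Marzuola, Oh and Simpson \cite{CMOS} noticed that if consecutive phases in \eqref{oldtoy} differed by $\pi/4$ for all time, the masses $|b_j|^2$ would solve a discrete Burgers equation. This equation is the Volterra lattice, studied by Kac and van Moerbeke \cite{KvM} and Moser \cite{Moser}. However, the self-interaction $-|b_j|^2b_j$ destroys the phase relation. Herr and Marzuola \cite{HM} justified the approximation for short times, during which little mass moves.

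We remove this obstacle by changing the frequency set. In \cite{CKSTT} a frequency lies in at most two rectangles. In our set it lies in $2m$ squares, with $m$ as large as we please. This multiplies the coupling in \eqref{oldtoy} by about $m$ and leaves the self-interaction unchanged. As $m\to\infty$ we therefore obtain the Volterra lattice on any fixed interval of rescaled time. There \emph{every} positive solution carries a definite fraction of its mass to the last site, by the identity \eqref{virial} below. The set itself consists of the numbers
\[
\prod_{l=1}^{2m}(z_l+\zeta_l),\qquad \zeta_l\in\{1,i,-1,-i\},
\]
for one generic $z\in\C^{2m}$, and unwanted rectangles are excluded by factoring polynomials.

The use of generations, of products of complex numbers, and of a generic perturbation of a degenerate configuration follows \cite{CKSTT}. The pasting of non-interacting solutions and the Baire argument follow \cite{Hani}. What appears to be new is the use of large multiplicity to suppress the self-interaction, together with the set that achieves it. No result of the papers above is assumed. Unlike \cite{GK,HPTV}, we do not estimate the time of growth.

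In Section \ref{reductions} we construct the flow, reduce it to a toy system, and prove that this system cascades. In Section \ref{orbits} we build the frequency set and prove Theorem \ref{main}. We identify $\Z^2$ with $\Z[i]$, so that $p\cdot q=\operatorname{Re}(p\overline q)$. The measure on $\T^2$ is normalized, $h^s$ is the space of Fourier coefficients of $H^s$, and constants implicit in $\lesssim$ depend only on $s$.

\section{Fourier and finite reductions}\label{reductions}

\subsection{The equation as a system of ODE}
Writing $u=\sum_n a_n(t)e^{i(n\cdot x+|n|^2t)}$ turns \eqref{NLS} into
\begin{equation}\label{ODE}
-i\dot a_n=F_n(t,a):=\sum_{\substack{n_1-n_2+n_3=n\\ |\omega|\leq R}}a_{n_1}\overline{a_{n_2}}a_{n_3}e^{i\omega t}.
\end{equation}
Global existence follows from the classical argument of Brezis and Gallou\"et \cite{BG}.

\begin{lemma}\label{flow}
Let $s>1$. For every datum in $h^s$, system \eqref{ODE} has a unique global solution. It depends continuously on the datum, locally uniformly in time, and its mass $M=\sum_n|a_n|^2$ is constant.
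\end{lemma}

\begin{proof}
We have $h^s\subset\ell^1$, and Young's inequality gives
\begin{equation}\label{tame}
\|F(t,a)\|_{h^s}\lesssim\|a\|_{\ell^1}^2\|a\|_{h^s}.
\end{equation}
In the same way, $F$ is a finite sum of bounded cubic maps of $h^s$ multiplied by factors $e^{i\omega t}$. By Picard's theorem, it is enough to prove that $M$ is constant and that $\|a\|_{h^s}$ is bounded on bounded time intervals.

For $w_n=1$ or $w_n=\langle n\rangle^2$, symmetrization gives
\[
\frac{d}{dt}\sum_n w_n|a_n|^2=\frac12\sum(w_{n_1}-w_{n_2}+w_{n_3}-w_{n_4})\operatorname{Im}\big(a_{n_1}\overline{a_{n_2}}a_{n_3}\overline{a_{n_4}}e^{i\omega t}\big),
\]
where the sum is over $n_1-n_2+n_3=n_4$ with $|\omega|\leq R$. The first weight shows that $M$ is constant. For the second, the factor $w_{n_1}-w_{n_2}+w_{n_3}-w_{n_4}$ equals $\omega$. Put $f=\sum_n|a_n|e^{in\cdot x}$. Ladyzhenskaya's inequality $\|f\|_{L^4}^4\lesssim\|f\|_{L^2}^2\|f\|_{H^1}^2$ yields
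\[
\Big|\frac d{dt}\|a\|_{h^1}^2\Big|\leq\frac R2\|f\|_{L^4}^4\lesssim RM\|a\|_{h^1}^2 ,
\]
so $\|a\|_{h^1}$ grows at most exponentially. Now let $y=e+\|a\|_{h^s}^2$. Splitting the sum at $\langle n\rangle=y^{1/(2s-2)}$ and applying Cauchy--Schwarz to each part, we get $\|a\|_{\ell^1}^2\lesssim(1+\|a\|_{h^1}^2)\log y$. By \eqref{tame}, $|\dot y|\lesssim(1+\|a\|_{h^1}^2)\,y\log y$, which bounds $\log\log y$ on bounded intervals.
\end{proof}

Call a triple $(n_1,n_2,n_3)$ \emph{active} if $n_1\neq n_2$, $n_3\neq n_2$ and $|\omega|\leq R$. The other terms of $F_n$ add up to $2Ma_n-|a_n|^2a_n$. Replacing $a$ by $e^{-2iMt}a$, which changes neither the datum nor any norm, we obtain
\begin{equation}\label{gauged}
-i\dot a_n=-|a_n|^2a_n+\sum_{\substack{(n_1,n_2,n_3)\text{ active}\\ n_1-n_2+n_3=n}}a_{n_1}\overline{a_{n_2}}a_{n_3}e^{i\omega t}.
\end{equation}
Solutions of \eqref{gauged} in $h^s$ are again unique, and we work with this system from now on. If $S$ is finite and $R$-closed, the vector field is tangent to the space of sequences supported in $S$, so that space is invariant.

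\subsection{Squares and the finite reduction}\label{squares}
Let $m\in\N$, and let $\W=\{1,i,-1,-i\}^{2m}$, whose elements we call \emph{words}. Denote by $\zeta^{l,c}$ the word obtained from $\zeta$ by multiplying its $l$-th letter by $c$. A \emph{corner} is a triple of words of the form
\[
(\zeta^{l,i},\zeta,\zeta^{l,-i})\qquad\text{or}\qquad(\zeta^{l,-i},\zeta,\zeta^{l,i}).
\]
In Section \ref{orbits} we construct sets $\Lambda=\{n_\zeta:\zeta\in\W\}\subset\Z^2$ with the following properties.

\begin{itemize}
\item Property I$_\Lambda$ (Squares): The points $n_\zeta$ are distinct and nonzero. For all $\zeta$ and $l$, the points labelled by $\zeta,\zeta^{l,i},\zeta^{l,-1},\zeta^{l,-i}$ are the consecutive vertices of a square.
\item Property II$_\Lambda$ (No other interactions): Every active triple in $\Lambda^3$ is labelled by a corner.
\end{itemize}

Such a set is $R$-closed. Writing $a_\zeta$ for $a_{n_\zeta}$, system \eqref{gauged} on $\Lambda$ reads
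\begin{equation}\label{cube}
-i\dot a_\zeta=-|a_\zeta|^2a_\zeta+2\sum_{l=1}^{2m}a_{\zeta^{l,i}}\,\overline{a_{\zeta^{l,-1}}}\,a_{\zeta^{l,-i}} .
\end{equation}

For $|j|\leq m$, let the \emph{generation} $\Lambda_j$ consist of those $n_\zeta$ for which $\zeta$ has exactly $m+j$ imaginary letters. Multiplying a letter by $-1$ preserves the generation. Multiplying it by $\pm i$ raises the generation by one if it is one of the $m-j$ real letters, and lowers it by one otherwise. Hence, setting $a_n=b_j$ for $n\in\Lambda_j$ gives a solution of \eqref{cube} provided that
\begin{equation}\label{toy}
-i\dot b_j=-|b_j|^2b_j+2\overline{b_j}\,\big((m+j)b_{j-1}^2+(m-j)b_{j+1}^2\big).
\end{equation}
The right side vanishes when $b_j=0$. We may therefore fix $N\leq m$ and take $b_j\equiv0$ unless $1\leq j\leq N$. For $\lambda>0$, the substitution
\begin{equation}\label{scaling}
b_j(t)=\lambda\, e^{i\pi j/4}\,r_j(2m\lambda^2t),\qquad\varepsilon=1/m,
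\end{equation}
transforms \eqref{toy} into
\begin{equation}\label{toy2}
\dot r_j=\overline{r_j}\,\big((1+\varepsilon j)r_{j-1}^2-(1-\varepsilon j)r_{j+1}^2\big)-\frac{i\varepsilon}{2}|r_j|^2r_j,\qquad 1\leq j\leq N,
\end{equation}
with $r_0=r_{N+1}=0$. This is a system in $\C^N$ in which $m$ appears only through the small parameter $\varepsilon$.

\subsection{The cascade in the toy system}

\begin{proposition}\label{cascade}
Fix $N\geq2$ and positive numbers $r_1(0),\dots,r_N(0)$ with $\sum_jr_j(0)^2=1$. There is $T>0$ such that, for all sufficiently small $\varepsilon$, the solution of \eqref{toy2} exists on $[0,T]$ and satisfies
\[
|r_N(T)|^2>\frac1{N+1}.
\]
\end{proposition}

\begin{proof}
By continuous dependence on $\varepsilon$, it suffices to treat $\varepsilon=0$. The solution is then real and satisfies
\[
\dot r_j=r_j(r_{j-1}^2-r_{j+1}^2),
\]
which is the Volterra lattice in the variables $r_j^2$. The sum $\sum_j r_j^2$ is conserved and no $r_j$ can vanish. So the solution is global, and $0<r_j\leq1$. Summing by parts,
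\begin{equation}\label{virial}
\frac d{dt}\sum_{j=1}^Nj\log r_j=\sum_{j=1}^Nj\,(r_{j-1}^2-r_{j+1}^2)=2-(N+1)r_N^2 .
\end{equation}
If $r_N^2\leq1/(N+1)$ for all $t>0$, then $\sum_j j\log r_j$ tends to $+\infty$. This is impossible, because that sum is never positive.
\end{proof}

\section{Long-time instability and unbounded orbits}\label{orbits}

Fix $R\in\{0\}\cup\N$ and $s>1$, and put $\rho=2^{s-1}>1$. Theorem \ref{main} follows from the next statement, which in the terminology of \cite{Hani} is long-time strong instability near each point of $\D$.

\begin{proposition}\label{instability}
Let $\phi\in\D$ and $\delta,K>0$. There is $\phi^*\in\D$ with $\|\phi^*-\phi\|_{H^s}\leq\delta$ such that the solution of \eqref{NLS} with datum $\phi^*$ satisfies $\|u(t)\|_{H^s}>K$ for some $t>0$.
\end{proposition}

\subsection{Proof of Theorem \ref{main} assuming Proposition \ref{instability}}
Well-posedness is Lemma \ref{flow}. For $K\in\N$, let $O_K$ be the set of data in $\F_\mu$ whose solution has $H^s$ norm greater than $K$ at some positive time. It is open in $\F_\mu$ by Lemma \ref{flow}. Since $\D$ is invariant under scalar multiplication, the functions $\phi\in\D$ with $\|\phi\|_{L^2}<\mu$ are dense in $\F_\mu$. For such $\phi$ and all small $\delta$, Proposition \ref{instability} gives a point of $O_K$ within distance $\delta$ of $\phi$. Thus $O_K$ is dense. The data satisfying \eqref{unbounded} form the set $\bigcap_KO_K$, which is therefore residual. By Baire's theorem it is dense in the nonempty complete space $\F_\mu$. \qed

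\subsection{Construction of $\Lambda$}
Given a finite set $S\subset\Z^2$ and $N\in\N$, we ask for two more properties.

\begin{itemize}
\item Property III$_\Lambda$ (Separation from $S$): $\Lambda\cap S=\emptyset$, and every active triple in $(S\cup\Lambda)^3$ lies in $S^3$ or in $\Lambda^3$.
\item Property IV$_\Lambda$ (Growth of the weights): The sums $W_j=\sum_{n\in\Lambda_j}|n|^{2s}$ satisfy $\frac12\rho^j<W_j/W_0<2\rho^j$ for $1\leq j\leq N$.
\end{itemize}

\begin{proposition}\label{construction}
For every finite $S\subset\Z^2$, every $N\in\N$ and all sufficiently large $m$, there is a set $\Lambda\subset\Z^2$ with Properties {\rm I}$_\Lambda$--{\rm IV}$_\Lambda$.
\end{proposition}

The points $n_\zeta$ will be multiples of the values of the polynomials
\[
P_\zeta(z)=\prod_{l=1}^{2m}(z_l+\zeta_l),\qquad z\in\C^{2m},\quad\zeta\in\W .
\]
We first determine which right angles among these values persist for all $z$. We include the zero polynomial, because after a large dilation the whole of $S$ will look like the origin.

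\begin{lemma}\label{rigidity}
Let $f,g,h\in\{P_\zeta:\zeta\in\W\}\cup\{0\}$, with $f\neq g$ and $h\neq g$. If $\operatorname{Re}\big[(f-g)\overline{(h-g)}\big]$ vanishes identically on $\C^{2m}$, then $(f,g,h)=(P_\xi,P_\zeta,P_\eta)$ for a corner $(\xi,\zeta,\eta)$.
\end{lemma}

\begin{proof}
On a ball where $h-g$ has no zeros, $(f-g)/(h-g)$ is holomorphic and purely imaginary, hence constant. So we have an identity of polynomials
\begin{equation}\label{relation}
f-g=i\tau(h-g),\qquad\tau\in\R\setminus\{0\}.
\end{equation}
The coefficients of $z_1\cdots z_{2m}$ in $f,g,h$ are $0$ or $1$. Taking real and imaginary parts in \eqref{relation} shows that they are equal. Since $f\neq g$, they all equal $1$, and so $(f,g,h)=(P_\xi,P_\zeta,P_\eta)$ for some words $\xi,\zeta,\eta$.

Choose $l$ with $\xi_l\neq\zeta_l$, and set $z_l=-\zeta_l$ in \eqref{relation}. This gives
\[
(\xi_l-\zeta_l)\prod_{k\neq l}(z_k+\xi_k)=i\tau(\eta_l-\zeta_l)\prod_{k\neq l}(z_k+\eta_k).
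\]
The left side is not zero. Hence $\xi_k=\eta_k$ for $k\neq l$, and $\xi_l-\zeta_l=i\tau(\eta_l-\zeta_l)$. The second equality says that three vertices of the square $\{\pm1,\pm i\}$ form a right angle at $\zeta_l$, so $\{\xi_l,\eta_l\}=\{\pm i\zeta_l\}$. Finally, for $k\neq l$ the factor $z_k+\xi_k$ divides $f-i\tau h=(1-i\tau)g$, so $\zeta_k=\xi_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
We take $n_\zeta=LP_\zeta(z)$, choosing first $z$ and then $L$. The ratios $W_j/W_0$ do not depend on $L$.

\smallskip
\emph{Step 1: The weights.} Let $W_j(z)$ be the sum of $|P_\zeta(z)|^{2s}$ over the words with $m+j$ imaginary letters, and let $z^*=(i,\dots,i)$. The sum of $|i+c|^{2s}$ is $2^{2s}$ over $c=\pm i$, and $2^{s+1}$ over $c=\pm1$. Therefore
\[
W_j(z^*)=\binom{2m}{m+j}(2^{2s})^{m+j}(2^{s+1})^{m-j},\qquad
\frac{W_j(z^*)}{W_0(z^*)}=\rho^j\prod_{k=1}^j\frac{m-k+1}{m+k}
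\]
for $1\leq j\leq N\leq m$. The last product tends to $1$ as $m\to\infty$. So for every large $m$, the inequalities in Property IV$_\Lambda$ hold at $z^*$, and hence in a neighborhood of $z^*$.

\smallskip
\emph{Step 2: The choice of $z$.} Consider the following real polynomials on $\C^{2m}=\R^{4m}$:
\begin{enumerate}
\item[(a)] $\operatorname{Re}\big[(f-g)\overline{(h-g)}\big]$, where $f,g,h\in\{P_\zeta\}\cup\{0\}$, $f\neq g$, $h\neq g$, and $(f,g,h)$ does not come from a corner;
\item[(b)] $\operatorname{Re}\big[(p-p')\overline{P_\zeta}\big]$, where $\zeta\in\W$ and $p,p'$ are distinct points of $S$.
\end{enumerate}
There are finitely many of them, and none is identically zero. For (a) this is Lemma \ref{rigidity}, and for (b) it holds because $P_\zeta$ takes every complex value. They are thus all nonzero on a dense open set, and we fix a point $z\in\Q[i]^{2m}$ of that set in the neighborhood from Step 1.

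The case $f=h$ of (a) shows that the numbers $P_\zeta(z)$ are distinct and nonzero. Varying one letter of $\zeta$ produces a similar copy of the square $\{1,i,-1,-i\}$. So Properties I$_\Lambda$ and IV$_\Lambda$ hold whenever $L\in\N$ is a multiple of a common denominator of the $P_\zeta(z)$.

\smallskip
\emph{Step 3: The choice of $L$.} For large $L$, the sets $\Lambda$ and $S$ are disjoint. Write each point of $S\cup\Lambda$ as $Lq+p$, where $(q,p)=(P_\zeta(z),0)$ for points of $\Lambda$, and $q=0$ for points of $S$. Take a triple $n_k=Lq_k+p_k$, $k=1,2,3$, with $n_1\neq n_2$ and $n_3\neq n_2$, which neither lies in $S^3$ nor is labelled by a corner. By \eqref{omega}, $\omega(n_1,n_2,n_3)$ is a polynomial in $L$. We claim that it is not constant.

If $q_1\neq q_2$ and $q_3\neq q_2$, the coefficient of $L^2$ is $-2(q_1-q_2)\cdot(q_3-q_2)$, which is nonzero by (a). Otherwise we may assume by symmetry that $q_1=q_2$. Then $n_1,n_2$ are distinct points of $S$, and $n_3\in\Lambda$. The coefficient of $L$ is $-2(p_1-p_2)\cdot q_3$, which is nonzero by (b).

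There are finitely many such triples, so for large $L$ all of them have $|\omega|>R$. This proves Properties II$_\Lambda$ and III$_\Lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{instability}}
Let $S$ be a finite $R$-closed set containing the support of $\widehat\phi$. Choose $N\geq2$ with
\begin{equation}\label{choiceN}
\frac{\rho^{N-1}}{2^{s+3}(N+1)}>\frac{K^2}{\delta^2}.
\end{equation}
Choose positive $r_1(0),\dots,r_N(0)$ with $\sum_j r_j(0)^2=1$, so close to $(1,0,\dots,0)$ that $\sum_j\rho^jr_j(0)^2\leq2\rho$. Let $T$ be given by Proposition \ref{cascade}. Then take $m\geq N$ so large that Proposition \ref{cascade} applies with $\varepsilon=1/m$ and Proposition \ref{construction} provides a set $\Lambda$.

For every $\lambda>0$, formula \eqref{scaling} gives a solution $a^\Lambda$ of \eqref{gauged} supported in $\Lambda$. Put $t_*=T/(2m\lambda^2)$. Since $|n|^{2s}\leq\langle n\rangle^{2s}\leq2^s|n|^{2s}$ on $\Lambda$, Property IV$_\Lambda$ gives
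\begin{align*}
\|a^\Lambda(0)\|_{h^s}^2&\leq2^s\lambda^2\sum_{j=1}^NW_j\,r_j(0)^2\leq2^{s+2}\rho\,\lambda^2W_0,\\
\|a^\Lambda(t_*)\|_{h^s}^2&\geq\lambda^2W_N|r_N(T)|^2\geq\frac{\rho^N}{2(N+1)}\,\lambda^2W_0 .
\end{align*}
Choose $\lambda$ so that $\|a^\Lambda(0)\|_{h^s}=\delta$. Then $\|a^\Lambda(t_*)\|_{h^s}>K$ by \eqref{choiceN}.

Let $a^S$ be the solution of \eqref{gauged} with datum $\widehat\phi$. It is supported in $S$. By Property III$_\Lambda$, no active triple in $S\cup\Lambda$ meets both sets. Hence $S\cup\Lambda$ is $R$-closed, and $a=a^S+a^\Lambda$ solves \eqref{gauged}. The function $\phi^*$ with Fourier coefficients $a(0)$ therefore lies in $\D$, at distance $\delta$ from $\phi$. Since the two supports are disjoint, its solution satisfies
\[
\|u(t_*)\|_{H^s}=\|a(t_*)\|_{h^s}\geq\|a^\Lambda(t_*)\|_{h^s}>K .
\]
This proves Proposition \ref{instability}, and with it Theorem \ref{main}. \qed

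\begin{remark}
Proposition \ref{instability} also holds for $0<s<1$. Take $z^*=(1,\dots,1)$ in Step 1. This exchanges the two sums computed there, so $\rho$ becomes $2^{1-s}>1$, and the rest of the proof is unchanged. As in \cite{Hani}, unbounded orbits are then residual in $\F_\mu$, provided that the flow is global and continuous in $H^s$ on that set.
\end{remark}

\end{document}
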